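# Volterra symbols outside $(\mathcal H^1)^*$ and compact composition operators on Hardy spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Dirichlet series whose Volterra operator is compact on $\mathcal H^2$ but which does not define a bounded functional on $\mathcal H^1$. This answers Question 2 of Brevig, Perfekt and Seip. The same Littlewood–Paley scheme gives a composition operator that is compact on $\mathcal H^p$ exactly when $p$ is an even integer, and a negative answer to Bayart's question on the Nevanlinna counting function.

## 1. Introduction

Let $\mathbb T^\infty$ be the group of completely multiplicative unimodular functions $\chi$ on $\mathbb N$, with Haar measure $m$. Put $\chi^t(n)=\chi(n)n^{-it}$ and $\mathbb C_0=\{\operatorname{Re}s>0\}$. For a Dirichlet polynomial $f(s)=\sum a_nn^{-s}$, write
$$f_\chi(s)=\sum a_n\chi(n)n^{-s},\qquad f^*(\chi)=\sum a_n\chi(n).$$
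The space $\mathcal H^p$ is the completion of the Dirichlet polynomials in the norm $\|f\|_p=\|f^*\|_{L^p(m)}$. We write $g\in(\mathcal H^1)^*$ if $|\langle f,g\rangle_{\mathcal H^2}|\le C\|f\|_1$ for all Dirichlet polynomials $f$.

### Volterra operators

Let $T_gf(s)=-\int_s^\infty f(w)g'(w)\,dw$, and let $\mathcal X_p$ be the set of $g$ for which $T_g$ is bounded on $\mathcal H^p$. In the disc, the analogues of $\mathcal X_p$ and $(\mathcal H^1)^*$ all equal BMOA.

Brevig, Perfekt and Seip [BPS] proved that $\mathcal X_1\subset(\mathcal H^1)^*$ and that every $g\in\mathcal X_2$ generates a bounded multiplicative Hankel form. They asked whether $\mathcal X_2\subset\mathcal X_p$ for all $p$ (Question 1), and whether $\mathcal X_2\subset(\mathcal H^1)^*$ (Question 2).

Li and Wang [LW] recently answered Question 1 with a symbol that lies in $\mathcal X_p$ exactly for even $p$. Their theorem does not decide Question 2, because failure of the sufficient condition $g\in\mathcal X_1$ gives no lower bound for the pairing $\langle f,g\rangle$.

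**Theorem A.** *There is $g\in\mathcal H^2$ such that $T_g$ is compact on $\mathcal H^2$ and $g\notin(\mathcal H^1)^*$. Moreover, $g$ is analytic in $\mathbb C_0$ and belongs to the little Bloch space: $\sigma\sup_t|g'(\sigma+it)|$ is bounded and tends to $0$ as $\sigma\to0^+$.*

This also strengthens the theorem of Ortega-Cerdà and Seip [OS] that a bounded multiplicative Hankel form need not have a bounded symbol.

### Composition operators

Let $\mathcal H^\infty$ be the algebra of bounded Dirichlet series in $\mathbb C_0$. We use symbols of the form
$$\varphi(s)=s+\psi(s),\qquad \psi\in\mathcal H^\infty,\quad \operatorname{Re}\psi>0.\tag{1}$$
For these, $C_\varphi f=f\circ\varphi$ is bounded on $\mathcal H^p$ for $1\le p<\infty$ [GH, B1]. In the disc, compactness of a composition operator is independent of $p$ [ST]. Here it is not.

**Theorem B.** *There is a symbol (1) such that, for $1\le p<\infty$, $C_\varphi$ is compact on $\mathcal H^p$ if and only if $p$ is an even integer.*

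Put $\mathcal N_\varphi(w)=\sum_{\varphi(s)=w}\operatorname{Re}s$. Bayart [B2, B3] proved, for symbols of positive characteristic, that
$$\mathcal N_\varphi(w)=o(\operatorname{Re}w)\qquad(\operatorname{Re}w\to0)\tag{2}$$
implies compactness on $\mathcal H^2$. The converse holds for finitely valent symbols supported on finitely many primes (Bailleul [Ba]) and for symbols supported on one prime (Brevig and Perfekt [BP]). Bayart [B3, §3.3] asked whether it holds for every symbol supported on finitely many primes. It fails already for two.

**Theorem C.** *There is a symbol (1), supported on the primes $2$ and $3$, such that $C_\varphi$ is compact on $\mathcal H^2$ and (2) fails.*

To my knowledge, all three theorems are new.

### Method

Gómez-Cabello, Lefèvre and Queffélec [GLQ, Theorem 7.1], building on [BPS], bound $T_g$ on Bergman spaces in two steps. A Littlewood–Paley formula turns the norm into an integral over vertical lines, and each line is estimated separately by a Bloch-type supremum adapted to the weight.

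Our estimates have a similar form, but we measure size on each line only against squares of analytic functions. A function can be small in this sense and yet be close to $1$ where a function in another $\mathcal H^p$ has most of its mass. The main work is to construct such functions.

## 2. Thin functions

Integrals over tori are taken with respect to normalized Haar measure. Parseval's identity gives the Littlewood–Paley formula
$$\|f\|_2^2=|a_1|^2+4\int_0^\infty\!\!\int_{\mathbb T^\infty}|f_\chi'(\sigma)|^2\,dm\,\sigma\,d\sigma.\tag{3}$$

Call a continuous $h:\mathbb T^\infty\to[0,1]$ **$(\varepsilon,\Lambda)$-thin** if, for all Dirichlet polynomials $f$,
$$\int h|f^*|^2\,dm\le\varepsilon\sum_n\Big(1+\frac{\log n}{\Lambda}\Big)|a_n|^2.$$
Likewise, call a continuous $h:\mathbb T^d\to[0,1]$ **$(\varepsilon,M)$-thin** if
$$\int h|f|^2\le\varepsilon\sum_\beta\Big(1+\frac{|\beta|}M\Big)|\hat f(\beta)|^2$$
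for all analytic polynomials $f$. Here $|\beta|$ is the total degree. We use three simple facts.

* **(F1)** If $0\le h\le1$ is continuous and $\int h|f|^2\le\frac\varepsilon2\|f\|_2^2$ whenever $\deg f\le2M/\varepsilon$, then $h$ is $(\varepsilon,M)$-thin. To see this, split $f$ at degree $2M/\varepsilon$.
* **(F2)** If $p_1<\dots<p_d$ are primes, the substitution $z_j=\chi(p_j)$ turns an $(\varepsilon,M)$-thin function into an $(\varepsilon,M\log p_1)$-thin function on $\mathbb T^\infty$. To see this, freeze the other variables.
* **(F3)** For every $d$ and $\eta>0$, there are arbitrarily large primes $p_1<\dots<p_d$ with $\log(p_d/p_1)\le\eta$. This follows from the prime number theorem.

A function on $\mathbb T^d$ is *circular* if it is invariant under $z\mapsto\zeta z$ for all $\zeta\in\mathbb T$.

## 3. The main construction

**Proposition 1.** *For every $\varepsilon>0$ there are $d,D\ge1$ and real circular trigonometric polynomials $h,F$ on $\mathbb T^d$, of degree at most $D$ in each variable, such that $h$ is $(\varepsilon,dD)$-thin and*
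$$\|F\|_1\le2,\qquad\int Fh\ge\tfrac12.$$

The polynomial $F$ will be a truncation of a product of positive densities. Positivity prevents cancellation in the pairing.

### 3.1. One block

On $\mathbb T^N$, let $P_L$ be the orthogonal projection onto the trigonometric polynomials of degree at most $L$ in each variable. In this section $C$ denotes absolute constants.

**Lemma 2.** *Fix an integer $L\ge1$. For all large $N$ there are $\omega\in(0,1]$, a continuous real function $y$ on $\mathbb T^N$, and a probability density $\rho=P_1\rho$, such that:*

(a) $\int y=0$, $|y|\le N^{-2}$ *and* $\|P_Ly\|_2^2\le N^{-10}\omega$;

(b) $\int\rho/(1+y)\le1-\omega/64$;

(c) $\rho-1=b+b'$, *where* $\int b=\int b'=0$ *and* $\|b\|_2^2+\|b'\|_1\le C\omega$.

*Proof.* **Step 1: choosing a scale.** Put $\gamma=1/\log N\le1/2$ and $\phi=\prod_{j=1}^N(1+\cos\theta_j)$. The positive continuous function
$$\lambda\mapsto\lambda^{-\gamma}\int\phi^2e^{-2\phi/\lambda}$$
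tends to $0$ at $0$ and at $\infty$. Let it attain its maximum $M$ at $\lambda$. Set $x=\phi/\lambda$ and $v=\int x^2e^{-2x}$, so that $M=\lambda^{2-\gamma}v$. For every $t>0$,
$$\int x^2e^{-2x/t}\le t^\gamma v,\qquad\int_{x\le t}x^2\le e^2t^\gamma v,\qquad\int_{x>t}x\le Ct^{\gamma-1}v.\tag{4}$$
The first inequality is maximality. It implies the second, and the third follows by summing over dyadic ranges of $x$.

Jensen's inequality gives $\int\phi^{2-\gamma}\ge1$, and the set $\{\phi\le1/2\}$ contributes at most $1/2$. Each set $\{2^{k-1}<\phi\le2^k\}$, $0\le k\le N$, contributes at most $2e^2M$. Since $\phi\le2^N$, we obtain
$$\int x^{2-\gamma}\le CNv.\tag{5}$$

**Step 2: truncation removes the low frequencies.** Let $q=1+\cos\theta$. The real function $q^2\log q$ is not smooth, so it has a nonzero Fourier coefficient at some $k>2L$. The $k$th coefficient of $q^{2-\gamma}$ vanishes at $\gamma=0$ and has nonzero derivative there. Its modulus is therefore at least $c_L\gamma$ for small $\gamma$, where $c_L>0$.

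For $t\in\mathbb R$, let $u=q^{1-\gamma/2-it}$. Since $|P_Lu|^2$ has degree at most $2L$,
$$c_L\gamma\le\big\||u|^2-|P_Lu|^2\big\|_1\le2\|u\|_2\|u-P_Lu\|_2.$$
As $\|u\|_2\le2$, this gives $\|P_Lu\|_2^2\le e^{-c_L'\gamma^2}\|u\|_2^2$, with $c_L'>0$ independent of $t$. Taking tensor powers and using (5),
$$\|P_Lx^{1-\gamma/2-it}\|_2^2\le CNe^{-c_L'\gamma^2N}v.$$
Mellin inversion gives
$$xe^{-x}=\frac1{2\pi}\int_{\mathbb R}\Gamma(\gamma/2+it)\,x^{1-\gamma/2-it}\,dt,$$
and $\int|\Gamma(\gamma/2+it)|\,dt\le C/\gamma$. Hence, for large $N$,
$$\|P_L(xe^{-x})\|_2^2\le C\gamma^{-2}Ne^{-c_L'\gamma^2N}v\le N^{-10}v.\tag{6}$$

**Step 3: the functions $\rho$ and $y$.** Let $\mu=\int xe^{-x}$. Then $v\le\mu$, and $\mu^2\le N^{-10}v$ by (6). Thus $\mu\le N^{-10}$. Also $\int x\le e\mu+Cv\le C\mu$ by (4). Put
$$\tau=N^{-2},\quad\omega=\tau^2v,\quad G=xe^{-x}-\mu,\quad y=\frac{\tau G}{16},\quad\rho=1+\tau\Big(x-\int x\Big).$$
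For large $N$, $\rho$ is a probability density. Property (a) follows from (6) and $|G|\le1$.

Using (4) with $t=2$ in the second line,
$$\int G\rho=\tau\int Gx\ge\tau(v-C\mu^2)\ge\tau v/2,$$
$$\int G^2\rho\le v+\tau\int|G|x\le v+\tau(2v+C\mu^2)\le2v.$$
Since $(1+y)^{-1}\le1-y+2y^2$, these give (b).

Finally, let $b$ and $b'$ be $\tau x\mathbf 1_{x\le1/\tau}$ and $\tau x\mathbf 1_{x>1/\tau}$, each minus its mean. Since $\tau^{-\gamma}=e^2$, (c) follows from (4) with $t=1/\tau$. ∎

We now work on $(\mathbb T^N)^n$. A subscript $i$ means evaluation in the $i$th block. Expand
$$\nu=\prod_{i=1}^n\rho_i=\sum_kF_k,\qquad F_k=\sum_{|S|=k}\prod_{i\in S}(b_i+b_i').$$
Fix the $j$ positions occupied by $b'$, and use independence and orthogonality in the other positions. This gives
$$\|F_k\|_1\le\sum_{j+l=k}\frac{(Cn\omega)^j}{j!}\left(\frac{(Cn\omega)^l}{l!}\right)^{1/2}.$$
By Cauchy–Schwarz, $\sum_le^l(s^l/l!)^{1/2}\le\sqrt2\exp(e^2s)$. Hence, with an absolute constant $C_0$,
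$$\sum_ke^k\|F_k\|_1\le2e^{C_0n\omega}.\tag{7}$$

### 3.2. Spectra of small width

Let $a=(a_1,\dots,a_n)$ be uniformly distributed on $\mathcal A=\{\pm e_1,\dots,\pm e_N\}^n$, where the $e_j$ are the unit vectors of $\mathbb Z^N$. Define the *width* of a finite nonempty set $K\subset(\mathbb Z^N)^n$ by
$$w(K)=\mathbb E\max_{\xi\in K}\langle a,\xi\rangle.$$
Width is monotone under inclusion. It is translation invariant because $\mathbb Ea=0$. For a nonzero trigonometric polynomial $f$, let $w(f)$ be the width of its spectrum.

**Lemma 3.** *Let $R\ge1$ and $L\ge4R$, and take $y$ from Lemma 2. If $w(f)\le R$, then*
$$\int|f|^2\prod_{i=1}^n(1+y_i)\le\exp\big(n\omega N^{-8}+201R^2/N\big)\|f\|_2^2.$$

*Proof.* After multiplying $f$ by a character, we may assume that its spectrum $K$ contains $0$. Write $a_i=\epsilon_ie_{j_i}$ with independent signs $\epsilon_i$. For fixed $(j_i)$ and any $\xi\in K$,
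$$\mathbb E_\epsilon\max_K\langle a,\cdot\rangle\ge\tfrac12\mathbb E_\epsilon\Big|\sum_i\epsilon_i\xi_{i,j_i}\Big|.\tag{8}$$

*Each $\xi\in K$ has at most $100R^2N$ nonzero blocks.* Suppose it has $r\ge8N$ of them. The number $X$ of indices $i$ with $\xi_{i,j_i}\ne0$ dominates a binomial variable with parameters $r$ and $1/N$. By Chebyshev's inequality, $X\ge r/(2N)$ with probability at least $1/2$. By Khintchine's inequality, the right side of (8) is at least $\frac12\sqrt{X/3}$. So $R\ge\frac14\sqrt{r/(6N)}$, which proves the claim.

*The set $I$ of indices $i$ such that $|\xi_{i,j}|>L$ for some $\xi\in K$ and some $j$ has fewer than $N$ elements.* Otherwise, with probability at least $1-(1-1/N)^N>1/2$, some $\xi\in K$ and some $i$ satisfy $|\xi_{i,j_i}|>L$. On that event the right side of (8) exceeds $L/2$. Then $w(K)>L/4\ge R$, a contradiction.

Let $u=c+u'$ lie in the range of $P_L$, with $c$ constant and $\int u'=0$. By Lemma 2(a),
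$$\int(1+y)|u|^2\le\|u\|_2^2+2|c|\|P_Ly\|_2\|u'\|_2+N^{-2}\|u'\|_2^2
\le(1+\omega N^{-8})|c|^2+(1+2N^{-2})\|u'\|_2^2.$$
This is an inequality between positive operators on the range of $P_L$, so it can be tensored over the blocks $i\notin I$. The larger tensor product is diagonal on characters. Its eigenvalues on $K$ are at most
$$(1+\omega N^{-8})^n(1+2N^{-2})^{100R^2N}.$$
The blocks in $I$ contribute a factor at most $(1+N^{-2})^N$. ∎

### 3.3. Averaging over groups of blocks

The next lemma lets us increase the admissible width without increasing the degree of $h$. Its deletion argument is modelled on the orientation of one-inclusion graphs in learning theory [HLW].

**Lemma 4.** *Suppose that a continuous $h_0:(\mathbb T^N)^{n_0}\to[0,1]$ satisfies $\int h_0|f|^2\le\delta\|f\|_2^2$ whenever $w(f)\le R$. Divide $n=Jn_0$ blocks into $J$ groups of size $n_0$. Let $h_l$ be $h_0$ evaluated in group $l$, and put $h=J^{-1}\sum_{l=1}^Jh_l$. Then every trigonometric polynomial $f$ satisfies*
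$$\int h|f|^2\le\Big(2\delta+\frac{2w(f)}{RJ}\Big)\|f\|_2^2.$$

*Proof.* For $\xi\in K$, let the fibre $K(\xi,l)$ consist of the points of $K$ that agree with $\xi$ outside group $l$. Call it *wide* if its width exceeds $R$. We claim that every finite nonempty $K$ has a point with at most $w(K)/R$ wide fibres.

Suppose that every point has at least $r$ wide fibres. Start at a fixed $\xi^0\in K$. At step $j\le r$, choose a group $l$, not chosen before, for which $K(\xi^{j-1},l)$ is wide. Reveal the part of $a$ in group $l$. Let $\xi^j$ maximize $\langle a,\cdot-\xi^{j-1}\rangle$ on that fibre, which requires only the part just revealed.

Conditionally on the earlier steps, that part of $a$ is uniformly distributed. So the expected increment exceeds $R$. Hence $w(K)\ge\mathbb E\langle a,\xi^r\rangle\ge rR$, proving the claim.

Now let $K$ be the spectrum of $f$. Delete its points one at a time, each time applying the claim to the remaining set. Call $\xi$ *$l$-bad* if its $l$-fibre in the remaining set is wide when $\xi$ is deleted. Each point is $l$-bad for at most $w(f)/R$ values of $l$. Write $f=f_l'+f_l''$, where $f_l''$ collects the $l$-bad frequencies. Then
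$$\sum_l\|f_l''\|_2^2\le\frac{w(f)}R\|f\|_2^2.$$

Within one $l$-fibre of $K$, the points that are not $l$-bad form a set of width at most $R$. Indeed, all of them are still present when the first of them is deleted. Different $l$-fibres are orthogonal with respect to the weight $h_l$. Thus $\int h_l|f_l'|^2\le\delta\|f\|_2^2$. Use $|f|^2\le2|f_l'|^2+2|f_l''|^2$ and average over $l$. ∎

### 3.4. Proof of Proposition 1

Let $\varepsilon\le1/8$. It suffices to obtain thinness with $6\varepsilon$ in place of $\varepsilon$. Choose, in this order,
$$\alpha=128\log(1/\varepsilon),\quad B=\lceil2C_0\alpha\rceil+1,\quad R=B/\varepsilon,\quad L=\lceil4R\rceil.$$
Take $N$ so large that Lemma 2 applies and $2\alpha N^{-8}+201R^2/N\le\log2$. Let $n_0=\lceil\alpha/\omega\rceil$, so that $\alpha\le n_0\omega\le2\alpha$.

Put $W=\prod_{i\le n_0}(1+y_i)$ and $\nu_0=\prod_{i\le n_0}\rho_i$. Lemma 2(b) gives $\int\nu_0/W\le\varepsilon^2$. Therefore
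$$\int\min(1,\varepsilon W)\,\nu_0\ge1-\int\frac{\nu_0}{\varepsilon W}\ge1-\varepsilon.$$
Let $h_0$ be a Fejér mean of $\min(1,\varepsilon W)$ within uniform distance $\varepsilon$ of it. Then $0\le h_0\le1$ and $\int h_0\nu_0\ge1-2\varepsilon$. By Lemma 3, $h_0$ satisfies the hypothesis of Lemma 4 with $\delta=3\varepsilon$.

Take $n=Jn_0$ and $h$ as in Lemma 4, and put $D=BJ$ and $F=\sum_{k\le D}F_k$. Then
$$\int h|f|^2\le6\varepsilon\big(1+w(f)/D\big)\|f\|_2^2.\tag{9}$$
By (7), $\|F-\nu\|_1\le2e^{-J}$. So $\|F\|_1\le2$ and $\int Fh\ge1/2$ when $J\ge3$.

Every frequency $\xi$ of $F$ has at most $D$ nonzero blocks, each in $\{-1,0,1\}^N$. Hence
$$|\langle a,\xi\rangle|\le D\qquad\text{for all }a\in\mathcal A.\tag{10}$$
For the frequencies of $h$, the left side is bounded independently of $J$. Fix $J\ge3$ so large that (10) holds for them too.

It remains to pass to the polydisc. Let $d=|\mathcal A|$, and define
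$$\iota:(\mathbb Z^N)^n\to\mathbb Z^d,\qquad\iota(\xi)=(-\langle a,\xi\rangle)_{a\in\mathcal A}.$$
This homomorphism is injective, since $\mathbb E\langle a,\xi\rangle^2=\|\xi\|_2^2/N$. Its dual $\pi:\mathbb T^d\to(\mathbb T^N)^n$ is therefore onto and preserves Haar measure. The coordinates of $\iota(\xi)$ sum to zero, so $h\circ\pi$ and $F\circ\pi$ are circular. By (10), they have degree at most $D$ in each variable.

Split an analytic polynomial on $\mathbb T^d$ according to the cosets of the range of $\iota$. The pieces are orthogonal, also with respect to the weight $h\circ\pi$. Each piece is homogeneous and has the form $z^\beta(f\circ\pi)$, where $\beta$ is one of its exponents.

Analyticity says that $\langle a,\xi\rangle\le\beta_a$ for every $a$ and every frequency $\xi$ of $f$. Averaging over $a$ gives $w(f)\le|\beta|/d$. By (9), $h\circ\pi$ is $(6\varepsilon,dD)$-thin. ∎

## 4. Proof of Theorem A

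Fix an integer $r\ge1$ and apply Proposition 1 with $\varepsilon=4^{-r}$. Choose odd primes as in (F3), with $\eta\sum|\hat h|\le\sqrt\varepsilon$. Regard $h$ as a function on $\mathbb T^\infty$. By (F2), it is $(\varepsilon,\Lambda)$-thin with $\Lambda=dD\log p_1$. Applying the definition to $f(\cdot+\sigma)$ gives a bound on each vertical line:
$$\int h(\chi)|f_\chi(\sigma)|^2\,dm\le\varepsilon\Big(1+\frac1{\sigma\Lambda}\Big)\|f\|_2^2.\tag{11}$$

Let $u=z_1\cdots z_d$. For $1\le k\le r$, the polynomial $u^{2^kD}h$ is analytic and homogeneous of degree $2^kdD$. Let $g_k$ be the corresponding Dirichlet polynomial, and put $\lambda_k=2^k\Lambda$. Its terms $n^{-s}$ satisfy $\lambda_k\le\log n\le(1+\eta)\lambda_k$. Since $|\frac d{dx}(xe^{-\sigma x})|\le e^{-\sigma x/2}$ for $x\ge0$,
$$|(g_k)_\chi'(\sigma)|\le\lambda_ke^{-\lambda_k\sigma/2}\big(h(\chi)+\sqrt\varepsilon\big).\tag{12}$$
Now $(T_{g_k}f)'=fg_k'$, so (3), (11) and (12) give
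$$\|T_{g_k}\|^2\le8\varepsilon\int_0^\infty\lambda_k^2e^{-\lambda_k\sigma}\Big(2+\frac1{\sigma\Lambda}\Big)\sigma\,d\sigma=8\varepsilon(2+2^k).$$

Put $G_r=\sum_{k=1}^rg_k$. The last estimate, (12) and the lacunarity of $(\lambda_k)$ show that
$$\|T_{G_r}\|+\sup_{\sigma>0,\,t\in\mathbb R}\sigma|G_r'(\sigma+it)|\le C,\tag{13}$$
with $C$ independent of $r$.

Let $f_r$ correspond to the analytic polynomial $F\sum_{k=1}^ru^{2^kD}$. Average over $z\mapsto\zeta z$, which fixes $F$, and apply Cauchy–Schwarz in $\zeta$. This gives $\|f_r\|_1\le2\sqrt r$. Different homogeneous degrees are orthogonal, so
$$\langle f_r,G_r\rangle=r\int Fh\ge r/2.$$

Carry out this construction for $r=16^j$, $j\ge1$, on disjoint sets of primes, and set
$$g=\sum_{j\ge1}2^{-j}G_{16^j}.$$
The series converges in $\mathcal H^2$, by (13) and $T_{G_r}1=G_r$. The corresponding series of operators converges in norm to $T_g$. Each $T_{G_r}$ is compact, because $T_{k^{-s}}$ maps $n^{-s}$ to $\frac{\log k}{\log(kn)}(kn)^{-s}$. So $T_g$ is compact.

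By (13), the series also converges in the Bloch seminorm. Its partial sums are Dirichlet polynomials, so $g$ is in the little Bloch space. Finally,
$$\frac{\langle f_{16^j},g\rangle}{\|f_{16^j}\|_1}\ge\frac{2^j}4\longrightarrow\infty.\qquad∎$$

## 5. From thin functions to compact composition operators

We use the following standard facts.

* The map $U\mapsto U^*$ is an isometric algebra isomorphism of $\mathcal H^\infty$ onto $H^\infty(\mathbb T^\infty)$. For almost every $\chi$, the boundary values satisfy $U_\chi(it)=U^*(\chi^t)$ for almost every $t$ [HLS, B1].
* For a symbol (1), put $\varphi_\chi(s)=s+\psi_\chi(s)$. Then $(f\circ\varphi)_\chi=f_\chi\circ\varphi_\chi$ and $\mathcal N_{\varphi_\chi}(w)\le\operatorname{Re}w$. If (2) holds, it holds for $\varphi_\chi$ uniformly in $\chi$. See [B2] and [B3, (NC1), (NC2)].

The next lemma is Rudin's construction [R, Chapters 2 and 3]. We include a proof that covers infinitely many variables.

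**Lemma 5.** *Let $\delta:\mathbb T^\infty\to[0,1]$ be upper semicontinuous and depend only on a nonempty set of primes. There is $U\in\mathcal H^\infty$, supported on those primes, with $|U^*|=e^{-\delta}$ almost everywhere.*

*Proof.* The function $2-\delta$ is a strictly increasing limit of positive continuous functions. Uniform approximation gives $2-\delta=\sum_lQ_l$ with positive trigonometric polynomials $Q_l$. Choose nonconstant analytic monomials $v_l$ such that $v_lQ_l$ is analytic with zero constant term, and put
$$V_l=\lim_{r\uparrow1}\exp\Big(\frac{-2rv_lQ_l}{1-rv_l}\Big).$$
The real part of $-2z/(1-z)$ is less than $1$ in the disc and equals $1$ on $\mathbb T\setminus\{1\}$. By bounded convergence, $V_l\in H^\infty$, $\int V_l=1$ and $|V_l|=e^{Q_l}$ almost everywhere. Hence
$$\|V_j\cdots V_k-1\|_2^2=\int e^{2(Q_j+\dots+Q_k)}-1\longrightarrow0\qquad(j,k\to\infty).$$
The uniformly bounded products $V_1\cdots V_k$ therefore converge in $L^2$. Take $U^*$ to be $e^{-2}$ times their limit. ∎

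Fix a conformal map $\kappa$ of the disc onto $\{|w|<1,\ \operatorname{Re}w>0\}$. It is continuous on the closed disc. By Harnack's inequality and Schwarz reflection, there are constants $c,C>0$ and an arc $I$ such that
$$\operatorname{Re}\kappa(z)\ge c(1-|z|)\quad(|z|\le1),\qquad\operatorname{Re}\kappa(z)\le C(1-|z|)\quad(z/|z|\in I).\tag{14}$$

**Proposition 6.** *For $k\ge1$, let $h_k$ be $(2^{-k},\Lambda_k)$-thin, with $\Lambda_k\ge1$. Let $S_k$ be open sets such that $h_k(\chi^t)\ge1/4$ for $\chi\in S_k$ and $|t|\le4$. Define the upper semicontinuous function*
$$\delta(\chi)=\inf\big(\{1\}\cup\{1/\Lambda_k:\chi\in S_k\}\big).$$
*If $U\in\mathcal H^\infty$ and $|U^*|=e^{-\delta}$ almost everywhere, then $\varphi(s)=s+\kappa(U(s))$ is a symbol (1), and $C_\varphi$ is compact on $\mathcal H^p$ for every even $p$.*

*Proof.* Since $\sum\int h_k\le1$, for almost every $\chi$ the segment $\{\chi^t:|t|\le2\}$ meets only finitely many $S_k$. In particular $\delta>0$ almost everywhere. So $|U|<1$ in $\mathbb C_0$, and $\varphi$ has the form (1).

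Put $h_0=1$ and $\Lambda_0=1$. Given such a $\chi$, choose $k$ with $\Lambda_k$ largest among the sets $S_k$ that the segment meets, or $k=0$ if it meets none. On the segment, $\delta\ge1/\Lambda_k$ and $h_k\ge1/4$.

Let $0<\operatorname{Im}s<1$. If $\operatorname{Re}s\le1$, the interval $[-2i,2i]$ has harmonic measure at least $1/2$ at $s$, so $|U_\chi(s)|\le e^{-1/(2\Lambda_k)}$. By (14), with a new constant $0<c\le1$,
$$\operatorname{Re}\varphi_\chi(s)\ge c/\Lambda_k,\qquad|\operatorname{Im}\varphi_\chi(s)|\le2.$$
These bounds are immediate if $\operatorname{Re}s>1$.

Let $f$ be a Dirichlet polynomial. Apply (3) to $f\circ\varphi$, averaged over the translations $\chi\mapsto\chi^t$ with $0<t<1$. Change variables by $w=\varphi_\chi(s)$ and use $\mathcal N_{\varphi_\chi}(w)\le\operatorname{Re}w$. Insert the factor $4h_k(\chi^{\operatorname{Im}w})\ge1$, sum over $k$, and use the invariance of $m$. We obtain
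$$\|C_\varphi f\|_2^2\le|a_1|^2+64\sum_{k\ge0}\int_{c/\Lambda_k}^\infty\int h_k(\chi)|f_\chi'(\sigma)|^2\,dm\,\sigma\,d\sigma.$$
Apply thinness on each line. Since $\int_x^\infty te^{-2t}\,dt\le e^{-x}$,
$$\|C_\varphi f\|_2^2\le|a_1|^2+64\sum_{n\ge2}|a_n|^2\sum_{k\ge0}2^{-k}\Big(1+\frac{\log n}{\Lambda_k}\Big)n^{-c/\Lambda_k}.$$
The inner sum tends to $0$ as $n\to\infty$, by dominated convergence. So $C_\varphi$ is compact on $\mathcal H^2$.

If $f_l\to0$ weakly in the reflexive space $\mathcal H^{2j}$, then $f_l^j$ is bounded in $\mathcal H^2$ and its coefficients tend to $0$. Hence $\|C_\varphi f_l\|_{2j}^j=\|C_\varphi(f_l^j)\|_2\to0$. ∎

## 6. Proof of Theorem C

The segment $\{(2^{-it},3^{-it}):|t|\le5\}$ is a compact null set in $\mathbb T^2$. So there are continuous functions $h_k:\mathbb T^2\to[0,1]$ that equal $1$ on it and have arbitrarily small integral. Polynomials of bounded degree form a finite-dimensional space. By (F1) and (F2), we can therefore make $h_k$ $(2^{-k},\Lambda_k)$-thin on $\mathbb T^\infty$, with $\Lambda_k=2k\log2$.

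Let
$$S_k=\{\chi:h_k(\chi^t)>1/2\text{ for all }|t|\le4\}.$$
Define $\delta$ as in Proposition 6, and take $U_0$ from Lemma 5, supported on $2$ and $3$.

The set of $\chi$ such that $\chi^t\in S_k$ for all $0\le t\le1$ is open and contains the trivial character. It has positive measure, so it contains some $\chi_k$ with
$$|(U_0)_{\chi_k}(it)|\ge e^{-1/\Lambda_k}\qquad\text{for almost every }t\in[0,1].$$

Cover $\mathbb T$ by $r$ rotations of $I$. By the pigeonhole principle, there is a single $\zeta\in\mathbb T$ with the following property for infinitely many $k$: the phase of $\zeta(U_0)_{\chi_k}(it)$ lies in $I$ on a subset of $[0,1]$ of measure at least $1/r$.

Put $\varphi(s)=s+\kappa(\zeta U_0(s))$. By Proposition 6, $C_\varphi$ is compact on $\mathcal H^2$. By (14), for infinitely many $k$,
$$\int_0^1|e^{-\Lambda_k\varphi_{\chi_k}(it)}|^2\,dt\ge e^{-2C}/r.\tag{15}$$

The Littlewood–Paley inequality of the disc, transferred to $\mathbb C_0$, says that every bounded analytic $G$ satisfies
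$$\int_0^1|G(it)|^2\,dt\lesssim|G(1)|^2+\int_{\mathbb C_0}|G'(s)|^2\frac{\operatorname{Re}s}{|1+s|^2}\,dA(s).$$
Apply it to $G=e^{-\lambda\varphi_\chi}$ and change variables. Since $|\varphi_\chi(s)-s|\le1$, the right side is at most a constant times
$$e^{-2\lambda}+\int_{\mathbb C_0}\lambda^2e^{-2\lambda\operatorname{Re}w}\frac{\mathcal N_{\varphi_\chi}(w)}{1+(\operatorname{Im}w)^2}\,dA(w).$$
If (2) held, this would tend to $0$ as $\lambda\to\infty$, uniformly in $\chi$. That contradicts (15). ∎

## 7. Proof of Theorem B

Here only moduli matter, so a simpler source of thin functions suffices. The next lemma is a variant of the Gaussian approximation and tensorization of Li and Wang [LW, §§3–4].

**Lemma 7.** *Every non-even $q_0\ge1$ has a compact neighbourhood $Q$ in $[1,\infty)$ with the following property. For each $\varepsilon>0$ there are, on some $\mathbb T^d$, a nonzero homogeneous analytic polynomial $F$ of degree $M\ge1$ and a circular $(\varepsilon,M)$-thin function $h$ such that*
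$$\int_{h>1/2}|F|^q\ge\tfrac12\int|F|^q\qquad(q\in Q).$$

*Proof.* Let $Z=n^{-1/2}\sum_{j\le n}z_j$, and let $d\mu_r=x^re^{-x}\,dx/\Gamma(r+1)$ on $[0,\infty)$. By the central limit theorem and the bounds $\int|Z|^{2k}\le k!$, the law of $|Z|^2$ under the density $|Z|^q/\|Z\|_q^q$ tends to $\mu_{q/2}$ as $n\to\infty$. For each bounded continuous test function, the convergence is locally uniform in $q$, by equicontinuity.

Next let $f_n$ be analytic polynomials on $\mathbb T^n$ of degree at most a fixed $\ell$, with $\|f_n\|_2=1$. We claim that a subsequence of the laws of $|Z|^2$ under $|f_n|^2$ converges to a convex combination of $\mu_0,\dots,\mu_\ell$.

Let $A$ be multiplication by $Z$ on $H^2(\mathbb T^n)$, and let $B=AA^*$. The commutator $A^*A-AA^*$ multiplies $z^\beta$ by $\#\{j:\beta_j=0\}/n$. On polynomials of bounded degree it therefore equals the identity up to $O(1/n)$. Induction also gives $\|A\|\le\sqrt{k+1}$ on degree $k$. Commuting factors, we find that on degree at most $\ell$, for each fixed $k$,
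$$A^{*k}A^k=(B+1)\cdots(B+k)+O(1/n),$$
$$B(B-1)\cdots(B-\ell)=A^{\ell+1}A^{*(\ell+1)}+O(1/n)=O(1/n).$$
Along a subsequence, the spectral measures of $B$ at $f_n$ thus converge to a probability vector $(c_j)$ on $\{0,\dots,\ell\}$. Along it,
$$\int|Z|^{2k}|f_n|^2\longrightarrow\sum_jc_j(j+1)\cdots(j+k).$$
These are the moments of $\sum c_j\mu_j$, a measure determined by its moments. This proves the claim.

The measures $\mu_j$ escape to infinity as $j\to\infty$. By tightness, the weakly closed convex hull of $\{\mu_0,\mu_1,\dots\}$ consists of their countable convex combinations. All of these have entire densities, and $\mu_{q_0/2}$ does not. The Hahn–Banach theorem gives a bounded continuous real function $y$ with
$$\int y\,d\mu_j\le0\quad(j=0,1,\dots),\qquad\int y\,d\mu_{q_0/2}>0.$$
Multiply $y$ by a small positive constant. We may then assume that $|y|\le1/2$ and that $\int(1+y)^{-1}d\mu_{q/2}<\vartheta<1$ for all $q$ in a compact neighbourhood $Q$ of $q_0$.

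Choose $M\ge1$ with $\vartheta^M\le\varepsilon/4$. With independent copies $Z_1,\dots,Z_M$ of $Z$, put
$$F=\prod_lZ_l,\qquad W=\prod_l\big(1+y(|Z_l|^2)\big),\qquad h=\min(1,\varepsilon W/4).$$
For large $n$, the claim gives $\int(1+y(|Z|^2))|f|^2\le2^{1/M}\|f\|_2^2$ whenever $\deg f\le2M/\varepsilon$. Applying this in each group of variables gives $\int W|f|^2\le2\|f\|_2^2$ for the same degrees. So $h$ is $(\varepsilon,M)$-thin by (F1).

For large $n$ we also have $\int|F|^q/W\le\vartheta^M\int|F|^q$ for all $q\in Q$. Since $\{h\le1/2\}=\{W\le2/\varepsilon\}$, Markov's inequality finishes the proof. ∎

*Proof of Theorem B.* Cover the non-even exponents by countably many neighbourhoods from Lemma 7. List them as $Q_1,Q_2,\dots$, with each occurring infinitely often. Apply the lemma to $Q_k$ with $\varepsilon=2^{-k}$.

Transfer the result to odd primes $k\le p_1<\dots<p_d$. This gives a Dirichlet polynomial $f_k$ and a $(2^{-k},\Lambda_k)$-thin function $h_k$, where $\Lambda_k=M\log p_1$. By circularity, homogeneity and (F3), we can choose the primes so close together that
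$$|h_k(\chi^t)-h_k(\chi)|\le\tfrac14\qquad(|t|\le4),$$
$$|(f_k)_\chi(s)-e^{-\Lambda_ks}f_k^*(\chi)|\le\|f_k\|_1/k\qquad(|s|\le1,\ \operatorname{Re}s\ge0).\tag{16}$$

Let $S_k=\{h_k>1/2\}$, and define $\delta$ as in Proposition 6. Take $U_0$ from Lemma 5, supported on the odd primes. Put $\psi=\kappa(2^{-s}U_0)$ and $\varphi(s)=s+\psi(s)$. By Proposition 6, $C_\varphi$ is compact on $\mathcal H^p$ for every even $p$.

The coordinate $\chi(2)$ is independent of $U_0^*$, $S_k$ and $f_k^*$. Fix the odd coordinates of a point of $S_k$. By (14), $\operatorname{Re}\psi^*(\chi)\le C/\Lambda_k$ for a set of values of $\chi(2)$ of measure at least $|I|$. Also $(C_\varphi f_k)^*(\chi)=(f_k)_\chi(\psi^*(\chi))$. So (16) and Lemma 7 give
$$\|C_\varphi f_k\|_q\ge\Big(e^{-C}(|I|/2)^{1/q}-\frac1k\Big)\|f_k\|_q\qquad(q\in Q_k).$$

Each non-even $q$ lies in infinitely many $Q_k$. Along those $k$, the functions $C_\varphi f_k/\|f_k\|_q$ eventually have norms bounded away from $0$, while their coefficients vanish for $n<k$. No subsequence converges in norm. Hence $C_\varphi$ is not compact on $\mathcal H^q$. ∎
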